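\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
We give an asymptotic solution to the existence problem for equiangular tight frames (ETFs) in finite orthogonal geometries.
The parameters of an ETF obey two elementary trace identities.
For every odd prime $p$ and every $\varepsilon>0$, we prove that these identities are also sufficient for the existence of an ETF of $n$ vectors in $\F_p^d$, in either orthogonal geometry, whenever $d$ is large and $2d+O(1)\leq n\leq(\frac12-\varepsilon)d^2$.
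In this range, the existence of a $d\times n$ ETF in characteristic $p$ therefore depends only on $d$ and $n$ modulo $p$.
It follows that almost every size allowed by Gerzon's bound is the size of an ETF over some finite field.
We also find a further identity that holds close to Gerzon's bound, and deduce that $\varepsilon$ cannot be replaced by zero.
\end{abstract}

\title[Existence of ETFs in finite orthogonal geometries]{The existence of equiangular tight frames \\ in finite orthogonal geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A real \textbf{equiangular tight frame} (ETF) of size $d\times n$ consists of $n$ vectors of equal norm in $\mathbb{R}^d$ whose pairwise inner products agree up to sign and whose frame operator is a multiple of the identity.
The central problem of the subject is to decide which sizes occur.
\textbf{Gerzon's bound} requires $n\leq\binom{d+1}{2}$~\cite{LS73}.
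If $n>2d$ then $d(n-1)/(n-d)$ must also be a perfect square~\cite{STDH07}, which leaves fewer than $\sqrt{2d}$ candidates for $n$ in each dimension $d\geq2$.
Many of these candidates remain undecided~\cite{FM15}.

Greaves, Iverson, Jasper, and Mixon~\cite{FFF1,FFF2} posed the same problem over finite fields.
There an ETF has a norm $a$, a squared scalar product $b$, and a frame constant $c$.
After normalizing to $b=1$, its parameters satisfy
\begin{equation}
\label{eq:trace}
na=dc\qquad\text{and}\qquad a(c-a)=n-1
\end{equation}
in the field.
They constructed examples from real ETFs, Steiner systems, and strongly regular graphs (SRGs), including an infinite family that attains Gerzon's bound.
Jorquera and King~\cite{JK25} later characterized ETFs among equiangular systems and related them to designs.
These works supply special families and necessary conditions, but they do not determine the sizes that occur in any given characteristic.

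In this paper, we show that \eqref{eq:trace} is essentially the only obstruction.
Fix an odd prime $p$ and $\varepsilon>0$.
We find a constant $C$ such that, for
\[
d\geq C\qquad\text{and}\qquad 2d+C\leq n\leq(\tfrac12-\varepsilon)d^2,
\]
\emph{every solution $a,c\in\F_p$ of \eqref{eq:trace} is realized by a $d\times n$ ETF in each of the two orthogonal geometries on $\F_p^d$} (Theorem~\ref{thm:main}).
When $c\neq0$ the range extends down to $n=2d$, and Naimark complements give the corresponding sizes with $n<2d$.

As a consequence, in the displayed range a $d\times n$ ETF exists in characteristic $p$ if and only if $d(n-1)(n-d)$ is a nonzero square modulo $p$, or $n\equiv1$, or $n\equiv d\equiv0$ (Corollary~\ref{cor:sizes}).
Letting $p$ vary, we find that ETFs over finite fields realize a proportion tending to one of all sizes allowed by Gerzon's bound (Corollary~\ref{cor:almost all}).
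For real ETFs this proportion tends to zero.

Some restriction near Gerzon's bound is unavoidable.
If $a^2\neq1$ and $n>\binom d2+1$, we prove the additional identity $2c=a(a^2-1)$.
The same argument shows that equality in Gerzon's bound forces $a^2=(d+2)b$, which answers a question in~\cite[Example~5.8]{FFF2} (Theorem~\ref{thm:gap}).
We do not determine the sizes in the window $n=(\frac12-o(1))d^2$, nor all sizes with $n=2d+O(1)$, and we make no attempt to estimate $C$.

The proof starts from an ETF of bounded size, given by the Steiner construction of~\cite{GS70,FMT12}, and replaces some of its vectors by large families in a way that is invisible modulo $p$.
We call this operation inflation.
Inflations of one kind add about $d^2/2$ vectors at the cost of $d$ dimensions.
Inflations of another kind adjust the size and the discriminant exactly.
Those of the first kind are built from indicator functions of subgroups, in the spirit of Bukh's low-rank matrices with few distinct entries~\cite{Bukh17}.

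Section~\ref{sec:prelim} collects background.
Section~\ref{sec:core} introduces inflations, and Sections~\ref{sec:linear} and~\ref{sec:quadratic} construct the two kinds.
In Section~\ref{sec:apps} we assemble the existence theorem, give its consequences, and prove the new necessary condition.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Review of frames in orthogonal geometry}
Let $q$ be a power of the odd prime $p$.
A \textbf{quadratic space} is a finite-dimensional $\F_q$-space $V$ with a nondegenerate symmetric bilinear form $\ip{\cdot}{\cdot}$.
It is determined up to isometry by its dimension and its \textbf{discriminant}, the square class of the determinant of the form.
We write $\discr V\in\Z/2$, with $0$ for the class of squares.
Thus $\F_q^d$ carries two \textbf{orthogonal geometries}, one of which is the \textbf{real model} $\ip xy=x^\top y$.
For $x\in V$, let $xx^\dagger$ be the operator $y\mapsto\ip xy x$.

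A spanning sequence $\{\varphi_j\}_{j\in[n]}$ in a $d$-dimensional quadratic space is an \textbf{$(a,b,c)$-ETF} of size $d\times n$ if
\[
\ip{\varphi_j}{\varphi_j}=a,\qquad \ip{\varphi_i}{\varphi_j}^2=b\quad(i\neq j),\qquad \sum_j\varphi_j\varphi_j^\dagger=cI.
\]
A symmetric $n\times n$ matrix $M$ \textbf{induces} the quadratic space $\F_q^n/\ker M$ with form $x^\top My$.
We use the following facts from~\cite{FFF1} and~\cite[Section~2 and Theorem~3.4]{FFF2}.

\begin{proposition}[\cite{FFF1,FFF2}]
\label{prop:known}
\leavevmode
\begin{itemize}
\item[(a)] A symmetric matrix $G$ with diagonal entries $a$ and off-diagonal entries $\pm1$ is the Gram matrix of an $(a,1,c)$-ETF if and only if $G^2=cG$. The ETF then lies in the space induced by $G$.
\item[(b)] An $(a,1,c)$-ETF of size $d\times n$ satisfies \eqref{eq:trace}. If $c=0$, then $n\geq2d$. If $c\neq0$, there is a Naimark complement, which is a $(c-a,1,c)$-ETF of size $(n-d)\times n$.
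\item[(c)] If $n>d$, the Gram matrix of an ETF can be rescaled so that $b=1$. If moreover $n\neq2d$, then $a,c\in\F_p$ after this rescaling.
\item[(d)] If $a^2\neq b$, at most $\binom{d+1}2$ vectors in dimension $d$ have norm $a$ and pairwise squared scalar products $b$. In case of equality they form an ETF.
\end{itemize}
\end{proposition}

\subsection{Review of designs}
A Steiner system $S(2,h,v)$ is a family of $h$-subsets (blocks) of a $v$-set in which each pair of points lies in exactly one block.
Wilson's theorem~\cite{W75} states that, for fixed $h$, such a system exists for all sufficiently large $v$ with $h-1\mid v-1$ and $h(h-1)\mid v(v-1)$.
We also need real Hadamard matrices with orders in given residue classes.

\begin{lemma}
\label{lem:hadamard}
Let $Q$ be odd, and suppose $u-2$ or $u-4$ is coprime to $Q$.
Then there are Hadamard matrices of arbitrarily large order $m\equiv u\pmod Q$.
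In particular, this holds for every $u$ when $Q$ is a power of $p$.
\end{lemma}

\begin{proof}
Choose $j\in\{1,2\}$ with $u-2^j$ coprime to $Q$.
By Dirichlet's theorem there are infinitely many primes $\ell\equiv3\pmod4$ with $\ell\equiv2^{-j}u-1\pmod Q$.
Paley's construction~\cite{P33} and doubling give the order $2^j(\ell+1)$.
\end{proof}

\subsection{Initial observations}
From here through Section~\ref{sec:quadratic}, all matrices are over $\F_p$, and we fix $a,c\in\F_p$ such that
\begin{equation}
\label{eq:standing}
a\neq-1,\qquad\text{and}\qquad a\in\{0,1\}\ \text{ if }c=0.
\end{equation}
This loses no generality.
Indeed, negating a Gram matrix replaces $(a,c)$ by $(-a,-c)$, and when $c=0$ the identities \eqref{eq:trace} give $a(1-a^2)=0$.
We put
\[
k=\tfrac{a+1}2,\qquad\gamma=\tfrac c2 .
\]
A symmetric matrix $G$ is \textbf{equiangular} if its diagonal entries are $a$ and its other entries are $\pm1$.
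It is an \textbf{ETF matrix} if in addition $G^2=cG$.
The \textbf{profile} of a symmetric matrix $M$ is
\[
\pr(M)=(\text{order of }M,\ \rank M,\ \discr M)\in\mathcal P:=\Z\times\Z\times\Z/2,
\]
where $\discr M$ is the discriminant of the induced space.
Profiles add under direct sums.
We write $J$ for an all-ones matrix and $\mathbf 1$ for an all-ones vector.

\begin{lemma}
\label{lem:split}
If $M_1,M_2$ are symmetric of order $n$ and $\ker M_1+\ker M_2=\F_p^n$, then the space induced by $M_1+M_2$ is the orthogonal sum of those induced by $M_1$ and $M_2$.
\end{lemma}

\begin{proof}
The map $x\mapsto(x+\ker M_1,x+\ker M_2)$ is onto this orthogonal sum, and it pulls the form back to $x^\top(M_1+M_2)y$.
\end{proof}

\section{Cores and inflations}
\label{sec:core}

The Steiner construction of~\cite{GS70,FMT12} was carried over to finite fields in~\cite[Example~5.3]{FFF2}.
We first observe that it reaches all parameters $a,c$, and that it contains any prescribed equiangular system.

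\begin{proposition}
\label{prop:core}
Every equiangular matrix is a principal submatrix of an ETF matrix $G_0$.
If $c=0$, the rank of $G_0$ can be prescribed modulo $p$.
\end{proposition}

\begin{proof}
We choose an integer $h\geq3$ and a large Hadamard order $m=r+1$ with
\[
m\equiv a+1,\qquad mh\equiv c\pmod p,\qquad h\mid r(r-1).
\]
If $c\neq0$, take a prime $h\geq5$ with $h\equiv c/(a+1)\pmod p$, and require $m\equiv1\pmod h$.
If $c=0$, regard $a\in\{0,1\}$ as an integer, take $h=p$, and require $r\equiv a+p\rho\pmod{p^2}$ for an arbitrary integer $\rho$.
Lemma~\ref{lem:hadamard} supplies $m$ in both cases.
Put $v=1+r(h-1)$.
Then $vr\equiv(1-r)r\equiv0\pmod h$, so an $S(2,h,v)$ exists once $m$ is large.
It has $vr/h$ blocks, with $r$ through each point.

Take a Hadamard matrix of order $m$ with first column $\mathbf 1$.
For each point $i$, assign the other $r$ columns bijectively to the blocks through $i$, with arbitrary signs, and write $\chi_{i,B}$ for the signed column assigned to $B$.
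Let $\Phi$ have rows indexed by blocks and columns by pairs $(i,t)\in[v]\times[m]$, with entry $\chi_{i,B}(t)$ if $i\in B$ and $0$ otherwise.

Each column of $\Phi$ has norm $r=a$.
Two columns at the same point have scalar product $-1$, and two at different points have scalar product $\pm1$.
Also $\Phi\Phi^\top=mhI=cI$.
Hence $G_0=\Phi^\top\Phi$ is an ETF matrix.
Since $m\neq0$ in $\F_p$, the vectors $\chi_{i,B}$ at a fixed point $i$ are linearly independent.
So $\Phi$ has independent rows, and $\rank G_0=vr/h$.
When $c=0$, this number is congruent to $\rho$ if $a=0$ and to $1-\rho$ if $a=1$.

Finally, let an equiangular matrix of order $s$ be given.
For large $v$ we can greedily choose $s$ points with no three in a block.
Each pair of them lies in a block of its own, so the signs can be chosen to give the columns $(i,1)$ at these points the required Gram matrix.
\end{proof}

We refer to $G_0$ as a \textbf{core}.
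The next definition describes how it will be enlarged.

\begin{definition}
\label{def:inflation}
Let $G_1$ and $\widehat G$ be equiangular matrices indexed by $T$ and $X$.
We call $\widehat G$ an \textbf{inflation} with \textbf{base} $G_1$ if there is a map $X\to T$, all of whose fibers have size $1$ modulo $p$, such that its $T\times X$ incidence matrix $\Pi$ and the matrix $K:=\widehat G-\Pi^\top G_1\Pi$ satisfy
\[
K\Pi^\top=0\qquad\text{and}\qquad K^2=cK.
\]
The \textbf{gain} of the inflation is $(|X|-|T|,\rank K,\discr K)\in\mathcal P$.
\end{definition}

\begin{lemma}
\label{lem:inflate}
Suppose the bases of finitely many inflations occur as principal submatrices of an ETF matrix $G_0$, on disjoint index sets.
Then there is an ETF matrix whose profile is $\pr(G_0)$ plus the sum of the gains.
\end{lemma}

\begin{proof}
Consider one inflation.
Extend $X\to T$ by the identity on the remaining indices of $G_0$, extend $K$ by zeros, and put $G=\Pi^\top G_0\Pi+K$.
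On $X\times X$ this is $\widehat G$, and its other entries are copied from $G_0$, so $G$ is equiangular.
Since $\Pi\Pi^\top=I$ and $K\Pi^\top=0$, we have $G^2=cG$.
The subspaces $\ker\Pi$ and $\operatorname{im}\Pi^\top$ are complementary, and they are annihilated by $\Pi^\top G_0\Pi$ and $K$, respectively.
Lemma~\ref{lem:split} now gives the profile of $G$.
The other bases remain principal submatrices of $G$, so we may repeat.
\end{proof}

\section{Inflations of linear size}
\label{sec:linear}

In this section we realize every gain that lies well inside a certain cone and whose first two coordinates are divisible by $p$.
The building blocks are matrices that may have zero entries.

\subsection{Tiles}

\begin{definition}
A symmetric matrix $H$ is \textbf{admissible} if its diagonal entries lie in $\{k-1,k\}$ and its other entries lie in $\{0,\pm1\}$.
It is a \textbf{tile} if also $H^2=\gamma H$.
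\end{definition}

For admissible $H$, define a symmetric matrix $S_H$ by $S_H(x,x)=a-2H(x,x)$, and for $x\neq y$ by $S_H(x,y)=-H(x,y)$ if $H(x,y)\neq0$ and $S_H(x,y)=1$ otherwise.
All entries of $S_H$ are $\pm1$, and $S_H+2H$ is equiangular.

\begin{lemma}
\label{lem:tile}
If $H$ is a tile and $j\geq0$, then $S_H+2H$ is the base of an inflation with gain $pj\cdot\pr(2H)$.
\end{lemma}

\begin{proof}
Put $\ell=pj+1$ and $\widehat G=S_H\otimes J_\ell+2H\otimes I_\ell$.
This matrix is equiangular, and $K=2H\otimes(I_\ell-J_\ell)$.
Since $\mathbf 1^\top\mathbf 1=1$, the matrix $I_\ell-J_\ell$ is the orthogonal projection onto $\mathbf 1^\perp$, a space of dimension $pj$ and trivial discriminant.
Thus $K\Pi^\top=0$ and $K^2=cK$, and $K$ induces the orthogonal sum of $pj$ copies of the space induced by $2H$.
\end{proof}

\begin{lemma}
\label{lem:seed}
Given $\kappa,\beta\in\F_p$ and $\theta>0$, there is a symmetric matrix $D$ with $D^2=\beta D$, diagonal entries $\kappa$, other entries in $\{0,\pm1\}$, and rank at most $\theta$ times its order.
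Moreover, there is a vector $\zeta$ with entries in $\{0,\pm1\}$ such that $D\zeta=0$, $\zeta^\top\zeta\neq0$, and the off-diagonal entries of $D+\zeta\zeta^\top$ lie in $\{0,\pm1\}$.
\end{lemma}

\begin{proof}
If $\kappa=0$, take $D=[0]$ and $\zeta=[1]$.
Otherwise let $\chi_1,\dotsc,\chi_m$ be the columns of a Hadamard matrix of order $m\equiv\kappa\pmod p$, and choose $L\geq\max\{2,1/\theta\}$ with $mL\equiv\beta\pmod p$.
Let $P_s$ be the $\{0,1\}$-matrix on $[L]^m$ that records agreement outside coordinate $s$, and put
\[
D=\sum_{s=1}^m\chi_s\chi_s^\top\otimes P_s .
\]
Since $P_s^2=LP_s$, we have $D^2=mLD$.
The order of $D$ is $mL^m$ and its rank is at most $mL^{m-1}$.
The block of $D$ at $u,u'\in[L]^m$ is $mI$ if $u=u'$, is $\chi_s\chi_s^\top$ if they differ only in coordinate $s$, and is zero otherwise.

Let $\zeta=e_1\otimes(e_1-e_2)^{\otimes m}$, where the $e_i$ are standard basis vectors.
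Then $D\zeta=0$ and $\zeta^\top\zeta=2^m$.
At an off-diagonal position where both $D$ and $\zeta\zeta^\top$ are nonzero, their entries are $1$ and $-1$, respectively.
\end{proof}

Let $(D_+,\zeta_+)$ come from Lemma~\ref{lem:seed} with $(\kappa,\beta)=(k-1,\gamma)$, and let $(-D_-,\zeta_-)$ come from it with $(\kappa,\beta)=(-k,-\gamma)$.
Then $D_+$ and $D_-$ are tiles, and both $D_++\zeta_+\zeta_+^\top$ and $D_--\zeta_-\zeta_-^\top$ are admissible.

\subsection{Bordering a symmetric matrix}
A \textbf{bordering} of a symmetric matrix $M$ is a matrix
\[
M'=\left[\begin{array}{cc}M&B\\B^\top&D\end{array}\right]\qquad\text{with}\qquad(M')^2=\gamma M',
\]
where $B$ has entries in $\{0,\pm1\}$ and $D$ is admissible.
We allow $M$ to be empty.
Any bordering of an admissible matrix is a tile.

\begin{lemma}
\label{lem:border}
Let $x_1,\dotsc,x_s$ lie in a quadratic space $V$, and let $Z\subseteq V$ be a spanning set such that:
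\begin{itemize}
\item[(i)] $\ip z{z'}$ and $\ip z{x_i}$ lie in $\{0,\pm1\}$ for all $z,z'\in Z$ and $i\in[s]$,
\item[(ii)] $\gamma I-\sum_ix_ix_i^\dagger$ lies in the span of $\{zz^\dagger:z\in Z\}$.
\end{itemize}
Then the Gram matrix of the $x_i$ has a bordering whose profile is $(s,\dim V,\discr V)$ plus a sum of copies of $\pr(D_+)$ and $\pr(D_-)$.
\end{lemma}

\begin{proof}
Associate $(D_-,\zeta_-)$ with $z\in Z$ if $\ip zz=-1$, and $(D_+,\zeta_+)$ otherwise.
By (ii), and since $\zeta_\pm^\top\zeta_\pm\neq0$, there is a list $z_1,\dotsc,z_t$ that contains each member of $Z$ at least once and whose associated pairs $(D_j,\zeta_j)$ satisfy
\[
\sum_ix_ix_i^\dagger+\sum_j(\zeta_j^\top\zeta_j)z_jz_j^\dagger=\gamma I.
\]
Define
\[
\Psi=\left[\begin{array}{cccccc}x_1&\cdots&x_s&z_1\zeta_1^\top&\cdots&z_t\zeta_t^\top\end{array}\right],
\qquad
\Delta=0_s\oplus D_1\oplus\dotsb\oplus D_t,
\]
and let $\Psi^\dagger\Psi$ be the Gram matrix of the columns of $\Psi$.
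We have $\Psi\Psi^\dagger=\gamma I$ and $\Psi\Delta=0$, so $M'=\Psi^\dagger\Psi+\Delta$ satisfies $(M')^2=\gamma M'$.
Apart from the Gram matrix of the $x_i$, its blocks are $\ip{x_i}{z_j}\zeta_j^\top$ and their transposes, $\ip{z_j}{z_l}\zeta_j\zeta_l^\top$ for $j\neq l$, and $D_j+\ip{z_j}{z_j}\zeta_j\zeta_j^\top$.
Hence $M'$ is a bordering.

The kernel of $\Delta$ contains the first $s$ coordinate vectors and the $\zeta_j$, each placed in its own block.
The kernel of $\Psi$ contains the orthogonal complement of these non-isotropic, pairwise orthogonal vectors.
As $\Psi$ is onto $V$, Lemma~\ref{lem:split} gives the profile.
\end{proof}

For $R\geq1$, let $V_R$ have an orthogonal basis consisting of vectors $\xi_r$ of norm $1$ for $r\in[R]$ and vectors $\eta_{rs}$ of norm $-1$ for $1\leq r<s\leq R$.
Let $Z_R$ consist of all vectors
\[
\xi_r,\qquad\eta_{rs},\qquad\xi_r+\eta_{rs},\qquad\xi_s-\eta_{rs},\qquad\xi_r-\xi_s+\eta_{rs}.
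\]

\begin{lemma}
\label{lem:roots}
If each $x_i$ is a sum of distinct vectors $\xi_r$, then $Z_R$ satisfies (i) and (ii) of Lemma~\ref{lem:border}.
In fact, the span in (ii) contains $I$ and each $x_ix_i^\dagger$.
\end{lemma}

\begin{proof}
The listed vectors have norms $1,-1,0,0,1$.
Two distinct members of $Z_R$ involve at most one common basis vector, unless one is $\xi_r-\xi_s+\eta_{rs}$ and the other is $\xi_r+\eta_{rs}$ or $\xi_s-\eta_{rs}$.
In those cases they are orthogonal.
Scalar products with the $x_i$ clearly lie in $\{0,\pm1\}$, so (i) holds.
Abbreviating $[z]=zz^\dagger$, we have $I=\sum[\xi_r]-\sum[\eta_{rs}]$ and
\[
\xi_r\xi_s^\dagger+\xi_s\xi_r^\dagger=[\xi_r+\eta_{rs}]+[\xi_s-\eta_{rs}]-[\xi_r-\xi_s+\eta_{rs}]-[\eta_{rs}].\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:border}
Every symmetric matrix $M$ over $\F_p$ has a bordering.
\end{proposition}

\begin{proof}
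The matrices $ww^\top$ with $w\in\{e_i,e_i+e_j\}$ span the symmetric matrices.
Realizing coefficients by repetition, we can write $M=\sum_{r=1}^Rw_rw_r^\top$ for some $\{0,1\}$-vectors $w_r$.
Then $M$ is the Gram matrix of the vectors $x_i=\sum_rw_r(i)\xi_r$, and Lemmas~\ref{lem:border} and~\ref{lem:roots} apply.
\end{proof}

\subsection{Profiles of tiles}

\begin{proposition}
\label{prop:generate}
The profiles of tiles generate the group $\mathcal P$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the subgroup they generate.
It contains $\pr(D_\pm)$, so it contains $(s,\dim V,\discr V)$ whenever Lemma~\ref{lem:border} applies with an admissible Gram matrix.
With $s=0$ we obtain $(0,\dim V_R,\discr V_R)\in\Lambda$ for every $R$, and in particular $(0,1,0)\in\Lambda$.
With the Gram matrix $[k]$ we obtain an element with first coordinate $1$.
It now suffices to show that $(0,-1,1)\in\Lambda$.

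Let $\mu$ be a nonsquare, and choose positive integers $R\equiv\mu$ and $R'\equiv\mu^{-1}$.
Let $x\in V_R$ and $x'\in V_{R'}$ be the sums of all the respective vectors $\xi_r$.
Both $x$ and $\mu x'$ have norm $\mu$.
Identifying them embeds $V_R$ and $V_{R'}$ in the orthogonal sum
\[
V=(V_R\cap x^\perp)\perp\operatorname{span}\{x\}\perp(V_{R'}\cap x'^\perp).
\]
For $z\in Z_R$ and $z'\in Z_{R'}$ we have $\ip z{z'}=\ip zx\ip{x'}{z'}\in\{0,\pm1\}$.
The identity on $V$ is the sum of the orthogonal projections onto $V_R$ and $V_{R'}$, minus $\mu^{-1}xx^\dagger$.
By Lemma~\ref{lem:roots}, the set $Z_R\cup Z_{R'}$ therefore satisfies Lemma~\ref{lem:border} with $s=0$, and $(0,\dim V,\discr V)\in\Lambda$.
Subtracting the elements for $V_R$ and $V_{R'}$ leaves $(0,-1,1)$.
\end{proof}

\begin{theorem}
\label{thm:linear}
Let $0<\theta\leq\frac14$.
Put $\sigma=\frac34$ if $c\neq0$ and $\sigma=\frac12$ if $c=0$.
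There are a constant $C_1$ and a finite list of equiangular matrices with the following property.
Whenever $(x,y,\delta)\in\mathcal P$ satisfies
\[
x\equiv y\equiv0\pmod p\qquad\text{and}\qquad\theta x+C_1\leq y\leq\sigma x-C_1,
\]
these matrices are the bases of inflations whose gains sum to $(x,y,\delta)$.
\end{theorem}

\begin{proof}
Call the ratio of rank to order the slope.
Lemma~\ref{lem:seed} gives a tile $H$ of slope at most $\theta$.
There is also a tile $H'$ of slope at least $\sigma$.
If $c\neq0$, take $H'=\gamma I-D$, with $D$ from Lemma~\ref{lem:seed} for $(\kappa,\beta)=(\gamma-k,\gamma)$.
If $c=0$, we use the recursion for signed hypercubes, as in~\cite{H19}:
\[
H_0=[k-1],\qquad H_{j+1}=\left[\begin{array}{cc}H_j&I\\I&-H_j\end{array}\right].
\]
These matrices are admissible because $a\in\{0,1\}$, and $H_j^2=((k-1)^2+j)I$.
Take $H'=H_j$ with $j\geq1$ and $H_j^2=0$.
The identity block shows that its slope is at least $\frac12$.

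What remains is a standard semigroup argument.
Put $u=\pr(2H)$ and $u'=\pr(2H')$, and let $\mathcal C\subset\mathcal P$ consist of the elements whose first two coordinates lie in the real cone spanned by those of $u$ and $u'$.
There is a finite set $F\subset\mathcal P$ such that every element of $\mathcal C$ equals $iu+i'u'+f$ for some integers $i,i'\geq0$ and some $f\in F$.

Doubling a matrix changes its profile by an automorphism of $\mathcal P$.
By Proposition~\ref{prop:generate}, each $f\in F$ therefore equals $\pr(2H_f^+)-\pr(2H_f^-)$ for some tiles $H_f^\pm$.
Put $g=\sum_{f\in F}\pr(2H_f^-)$.
Every element of $g+\mathcal C$ is then a nonnegative integer combination of $u$, $u'$, and the $\pr(2H_f^\pm)$.
If $C_1$ is large, then $(x/p,y/p,\delta)\in g+\mathcal C$.
Since $p\delta=\delta$, Lemma~\ref{lem:tile} completes the proof.
\end{proof}

\section{Inflations of quadratic size}
\label{sec:quadratic}

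We now construct inflations whose number of vectors is close to half the square of their rank.
We first write down an equiangular matrix of nearly optimal rank, and then repair its spectrum by repeated use of Proposition~\ref{prop:border}.

\subsection{Patterns of subgroups}
Let $A$ be a finite abelian group such that every prime divisor of $|A|$ is $1$ modulo $p$.
Let $\mathcal L$ be a family of subgroups that contains $A$ and is closed under sums.
A \textbf{pattern} consists of a finite set $T$ of labels, a subgroup $U_\tau\in\mathcal L$ for each $\tau\in T$, and a symmetric $T\times T$ matrix $E_U$ for each $U\in\mathcal L$, such that $E_U(\tau,\tau')=0$ unless $U\supseteq U_\tau+U_{\tau'}$.
It determines a matrix $\widehat G$ on $X=\{(\tau,u):\tau\in T,\ u\in A/U_\tau\}$ by
\begin{equation}
\label{eq:pattern}
\widehat G\bigl((\tau,u),(\tau',u')\bigr)=\sum_{U\in\mathcal L}E_U(\tau,\tau')\,1_U(u-u'),
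\end{equation}
where $1_U$ is the indicator function of $U$.
Its \textbf{local matrices} are $G_W=\sum_{U\subseteq W}E_U$ for $W\in\mathcal L$.

\begin{lemma}
\label{lem:pattern}
Suppose $\widehat G$ is equiangular and $G_W^2=cG_W$ for all $W\neq A$.
Then $\widehat G$ is an inflation with base $G_A$, and $\rank K\leq\sum_{W\neq A}|A/W|\rank G_W$.
\end{lemma}

\begin{proof}
The matrix $G_A$ is the principal submatrix of $\widehat G$ on the indices $(\tau,0)$, so it is equiangular.
All subgroups and quotients of $A$ have order $1$ modulo $p$, and hence so do the fibers of $X\to T$.

The $A\times A$ matrices $P_U=[1_U(u-u')]$ satisfy $P_UP_{U'}=|U\cap U'|P_{U+U'}=P_{U+U'}$.
They are therefore commuting idempotents.
For a common eigenvector, the set of $U\in\mathcal L$ such that $P_U$ fixes it is either empty or of the form $\{U:U\subseteq W\}$.
Let $Q_W$ be the projection onto the common eigenspace belonging to $W$.
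The $Q_W$ are mutually annihilating idempotents, with $P_U=\sum_{W\supseteq U}Q_W$ and $Q_A=J$.
Also $\rank Q_W\leq\rank P_W=|A/W|$.

Let $\Theta$ be the incidence matrix of the natural map $T\times A\to X$, with rows indexed by $T\times A$.
Then $\Theta^\top\Theta=I$ and $\Theta\Pi^\top=I\otimes\mathbf 1$, and
\[
\Theta\widehat G\Theta^\top=\sum_UE_U\otimes P_U=\sum_WG_W\otimes Q_W .
\]
The term for $W=A$ is $\Theta\Pi^\top G_A\Pi\Theta^\top$.
Hence $\Theta K\Theta^\top=\sum_{W\neq A}G_W\otimes Q_W$.
This gives $K^2=cK$ and the rank bound.
It also gives $K\Pi^\top=0$, because $Q_W\mathbf 1=0$ for $W\neq A$.
\end{proof}

\subsection{Two sign functions}
Fix the integer $m$ with $p\leq m<2p$ and $2-m\equiv k\pmod p$.
Call an integer $\ell>1$ \textbf{good} if all its prime divisors exceed $m$ and are $1$ modulo $p$.
For good $\ell$, let $\Omega=(\Z/\ell)^6$.
We view $\Omega$ both as $((\Z/\ell)^3)^2$ and as $((\Z/\ell)^2)^3$, and accordingly define homomorphisms
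\[
\lambda_r(i)=i_1+ri_2\in(\Z/\ell)^3,\qquad\rho_r(j)=j_1+rj_2+r^2j_3\in(\Z/\ell)^2\qquad(r\in[m]).
\]
Let $\omega,y_r,z_r\colon\Omega\to\F_p$ be the indicator functions of $\{0\}$, $\ker\lambda_r$, and $\ker\rho_r$.
Differences of distinct elements of $[m]$ are units modulo $\ell$.
Thus at a nonzero point of $\Omega$, at most one of the $y_r$ and at most two of the $z_r$ are nonzero.

\begin{lemma}
\label{lem:signs}
\leavevmode
\begin{itemize}
\item[(a)] Given $\kappa,t\in\F_p$, choose $0\leq e<p$ with $\kappa+2e-1=t$ in $\F_p$. Then
\[
g_{\kappa,t}(i)=\kappa\,\omega(i)+2\sum_{r=1}^ey_r(i)-1
\]
equals $t$ at $i=0$ and $\pm1$ elsewhere.
\item[(b)] The function
\[
f(i,j)=\omega(i)+\tbinom{m-1}2\omega(j)+\sum_{r=1}^mz_r(j)\bigl(1-y_r(i)\bigr)-\sum_{r<s}z_r(j)z_s(j)
\]
equals $k$ at $(0,0)$ and $0$ or $1$ elsewhere.
Hence $2f-1$ equals $a$ at $(0,0)$ and $\pm1$ elsewhere.
\end{itemize}
\end{lemma}

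\begin{proof}
Part (a) is immediate.
For (b), first let $j=0$.
Since $\binom m2-\binom{m-1}2=m-1$, we have $f=\omega(i)+1-\sum_ry_r(i)$.
This is $2-m=k$ at $i=0$, and $0$ or $1$ elsewhere.
Now let $j\neq0$.
According as none, one, or two of the $z_r(j)$ are nonzero, $f$ equals
\[
\omega(i),\qquad\omega(i)+1-y_r(i),\qquad\text{or}\qquad\omega(i)+1-y_r(i)-y_s(i),
\]
where $r\neq s$.
Each takes only the values $0$ and $1$.
\end{proof}

The point of (b) is that, apart from $\omega(i)$ and $\omega(j)$, every term of $f$ is the indicator of a subgroup of index at most $\ell^5$.
Such terms have negligible rank compared with $\ell^6$.

\subsection{The construction}

\begin{proposition}
\label{prop:dense}
Fix $N\geq2$.
For every good $\ell$ there is an inflation with a base of order $O(1)$ whose gain $(x,y,\delta)$ satisfies
\[
x=2N(N-1)\ell^{12}+O(\ell^6),\qquad y\leq2N\ell^6+O(\ell^5).
\]
The implied constants depend only on $p$ and $N$.
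\end{proposition}

\begin{proof}
Let $A=\Omega^N$, and let $A_\alpha=\{u\in A:u_\alpha=0\}$ for $\alpha\in[N]$.
Let $\mathcal L$ consist of all sums of the subgroups $A_\alpha$, the subgroups $A_\alpha\cap A_\beta$, and the following subgroups: $A$ itself and the kernels of the maps sending $u$ to
\[
\lambda_r(u_\alpha),\qquad\rho_r(u_\beta),\qquad\bigl(\rho_r(u_\beta),\rho_s(u_\beta)\bigr),\qquad\bigl(\lambda_r(u_\alpha),\rho_r(u_\beta)\bigr).
\]
Then $|\mathcal L|=O(1)$.
Call a member of $\mathcal L$ \textbf{coarse} if its index is at most $\ell^5$.
All of the kernels just displayed are coarse, so the only members that are not coarse are the $A_\alpha$ and the $A_\alpha\cap A_\beta$.

\smallskip
\emph{Step 1: labels.}
Each label $\tau$ will carry vectors $w_{\tau,\alpha}\in\F_p^2$ for $\alpha\in[N]$, which are zero unless specified.
Every element of $\F_p$ is a sum of two squares.
So in the real model on $\F_p^2$ we can choose orthogonal vectors $w_1,w_2$ of norm $2$, and orthogonal vectors $w_1',w_2'$ of norm $2\binom{m-1}2$.
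The \textbf{main labels} are $\tau=(\alpha,\beta,s,s')$ with $\alpha<\beta$ and $s,s'\in\{1,2\}$.
For these we put
\[
U_\tau=A_\alpha\cap A_\beta,\qquad w_{\tau,\alpha}=w_s,\qquad w_{\tau,\beta}=w'_{s'}.
\]
There are $2N(N-1)$ main labels.
For each $\alpha$ we add at most $3(p-1)$ \textbf{auxiliary labels} $\tau$, with $U_\tau=A_\alpha$ and $w_{\tau,\alpha}\in\{e_1,e_2,e_1+e_2\}$, in such a way that
\begin{equation}
\label{eq:top}
\sum_\tau w_{\tau,\alpha}w_{\tau,\alpha}^\top=cI_2 ,
\end{equation}
where the sum is over all labels.

\smallskip
\emph{Step 2: an equiangular matrix.}
We define the entry of $\widehat G$ at $(\tau,u),(\tau',u')$.
If $\tau=\tau'=(\alpha,\beta,s,s')$ is a main label, it is
\[
2f(u_\alpha-u'_\alpha,\,u_\beta-u'_\beta)-1.
\]
In every other case there is at most one $\alpha$ for which $\kappa=w_{\tau,\alpha}^\top w_{\tau',\alpha}$ is nonzero, and there is exactly one if $\tau=\tau'$.
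If there is none, the entry is $1$.
Otherwise it is $g_{\kappa,t}(u_\alpha-u'_\alpha)$, where $t=a$ if $\tau=\tau'$ and $t=1$ if not.

By Lemma~\ref{lem:signs}, $\widehat G$ is equiangular.
Expanding $f$ and $g_{\kappa,t}$ puts it in the form \eqref{eq:pattern}, where $E_{A_\alpha\cap A_\beta}=0$ for $\alpha\neq\beta$ and $E_{A_\alpha}$ is the Gram matrix of $\{w_{\tau,\alpha}\}_\tau$.
Consequently $G_{A_\alpha\cap A_\beta}=0$ and $G_{A_\alpha}=E_{A_\alpha}$.
The latter has rank at most $2$, and $G_{A_\alpha}^2=cG_{A_\alpha}$ by \eqref{eq:top}.

\smallskip
\emph{Step 3: repairing the coarse subgroups.}
Treat the coarse subgroups $W\neq A$ one at a time, in order of nondecreasing size.
When $W$ is reached, $G_W$ is supported on the set $T_W$ of current labels $\tau$ with $U_\tau\subseteq W$.
Apply Proposition~\ref{prop:border} to the restriction of $\frac12G_W$ to $T_W$, obtaining blocks $B$ and $D$.
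Add a new label $\nu$ with $U_\nu=W$ for each row of $D$, and extend $B$ by zero rows to all old labels.
For old $\tau$ and new $\nu,\nu'$, put
\begin{align*}
E_W(\tau,\nu)&=2B(\tau,\nu),&E_A(\tau,\nu)&=\begin{cases}-B(\tau,\nu),&\text{if }B(\tau,\nu)\neq0;\\1,&\text{otherwise,}\end{cases}\\
E_W(\nu,\nu')&=2D(\nu,\nu'),&E_A(\nu,\nu')&=S_D(\nu,\nu').
\end{align*}
Extend these matrices symmetrically, and extend every other $E_U$ by zeros.

Each new entry of $\widehat G$ is an entry of either $E_A$ or $E_A+E_W$, and the new diagonal entries come from $S_D+2D$.
So $\widehat G$ remains equiangular.
The new $G_W$ is twice the bordering, padded with zeros, and hence $G_W^2=cG_W$.
If $W'$ does not contain $W$, then $G_{W'}$ is merely padded with zeros.
This applies to all subgroups treated earlier and to all those that are not coarse.
At the end of the process, Lemma~\ref{lem:pattern} therefore applies.

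\smallskip
\emph{Step 4: counting.}
There are only finitely many matrices of each order over $\F_p$.
So the number of labels added at each step is bounded in terms of the number already present, and the final number of labels is $O(1)$.
Each main label contributes $\ell^{12}$ indices, and every other label contributes at most $\ell^6$.
In the rank bound of Lemma~\ref{lem:pattern}, the $A_\alpha$ contribute at most $2N\ell^6$, the $A_\alpha\cap A_\beta$ contribute nothing, and the coarse subgroups contribute $O(\ell^5)$.
\end{proof}

\begin{theorem}
\label{thm:quadratic}
For every $\varepsilon>0$ there is a constant $C_2$ with the following property.
For each $t\geq C_2$ there are inflations, with bases of total order at most $C_2$, whose gains sum to some $(x,y,\delta)$ with
\[
t-\sqrt t\leq x\leq t\qquad\text{and}\qquad y\leq(1+\varepsilon)\sqrt{2t}.
\]
\end{theorem}

\begin{proof}
For $j\geq1$, put $z=m!\,j$ and $\ell_j=1+z+\dotsb+z^{p-1}$.
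A prime divisor of $\ell_j$ does not divide $z$, so it exceeds $m\geq p$.
Modulo this prime, $z$ has order $p$.
Hence $\ell_j$ is good.

Choose $N$ with $\sqrt{N/(N-1)}<1+\varepsilon$, and let $(x_j,y_j,\delta_j)$ be the gain from Proposition~\ref{prop:dense} for $\ell_j$.
With $e=12(p-1)$, the number $x_j$ is a polynomial in $j$ of degree $e$, up to an error $O(j^{e/2})$.
Moreover
\[
y_j\leq\bigl(\sqrt{N/(N-1)}+o(1)\bigr)\sqrt{2x_j}.
\]
Subtracting from $t$ the largest $x_j\leq t$ leaves a remainder $O(t^{1-1/e})$.
Repeat this with the remainder, stopping after $s$ steps, where $(1-1/e)^s\leq\frac13$, or earlier if no $x_j$ fits.
The final remainder is $O(t^{1/3})$.
The first inflation has rank at most $(\sqrt{N/(N-1)}+o(1))\sqrt{2t}$, and each of the boundedly many others has rank $o(\sqrt t)$.
\end{proof}

\section{Existence and necessary conditions}
\label{sec:apps}

\subsection{Existence}
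We now drop the assumption \eqref{eq:standing} and state the main result.

\begin{theorem}
\label{thm:main}
For every odd prime $p$ and every $\varepsilon>0$ there is a constant $C$ such that the following holds.
Let $a,c\in\F_p$, and suppose
\[
d\geq C\qquad\text{and}\qquad2d\leq n\leq(\tfrac12-\varepsilon)d^2,
\]
where in addition $n\geq2d+C$ if $c=0$.
Fix either orthogonal geometry on $\F_p^d$.
Then it contains an $(a,1,c)$-ETF of $n$ vectors if and only if
\[
na=dc\qquad\text{and}\qquad a(c-a)=n-1\qquad\text{in }\F_p.
\]
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:known}(b).
For sufficiency, there are finitely many pairs $(a,c)$, so we may fix one.
Since we will produce both discriminants, we may negate the Gram matrix and assume \eqref{eq:standing}.
We may also assume $\varepsilon<\frac12$, and then $d\geq(1+\varepsilon)\sqrt{2n}$.

First we reduce to bounded redundancy.
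If $n\leq4d$, put $x=y=0$.
Otherwise apply Theorem~\ref{thm:quadratic} with $\varepsilon/2$ and $t=n-3d>d$, and let $(x,y,\delta)$ be the total gain.
In this case $3d\leq n-x\leq3d+\sqrt n\leq4d$ and
\[
y\leq\frac{1+\varepsilon/2}{1+\varepsilon}\,d\leq\Bigl(1-\frac\varepsilon3\Bigr)d.
\]
In both cases, $n'=n-x$ and $d'=d-y$ satisfy
\begin{equation}
\label{eq:remainder}
2d\leq n'\leq4d,\qquad\tfrac\varepsilon3d\leq d'\leq d,\qquad\text{and}\qquad n'\geq2d+C\ \text{ if }c=0.
\end{equation}

Next apply Theorem~\ref{thm:linear} with $\theta=\varepsilon/24$.
Place its finite list of matrices, together with the bases of the inflations chosen above, along the diagonal of one equiangular matrix, filling the other positions with ones.
Proposition~\ref{prop:core} embeds this matrix in an ETF matrix $G_0$, say of order $n_0$ and rank $d_0$.
If $c=0$, we choose $d_0\equiv d'\pmod p$.
The matrix being embedded has order bounded in terms of $p$ and $\varepsilon$, so there are only finitely many possibilities for it.
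We may therefore take $n_0$ bounded in terms of $p$ and $\varepsilon$ alone.

By Lemma~\ref{lem:inflate}, there is an $(a,1,c)$-ETF of size $(d_0+y)\times(n_0+x)$.
Its parameters satisfy \eqref{eq:trace}, as do $d$ and $n$.
Hence $n_0+x\equiv n\pmod p$, and if $c\neq0$ then also $d_0+y\equiv d\pmod p$.
In every case, $n'-n_0$ and $d'-d_0$ are divisible by $p$.

By \eqref{eq:remainder}, $d'-\theta n'\geq\varepsilon d/6$.
Also $\sigma n'-d'$ is at least $d/2$ if $c\neq0$ and at least $C/2$ if $c=0$.
Since $n_0$ and $d_0$ are bounded, for large $C$ we have
\[
\theta(n'-n_0)+C_1\leq d'-d_0\leq\sigma(n'-n_0)-C_1 .
\]
Theorem~\ref{thm:linear} supplies inflations with total gain $(n'-n_0,d'-d_0,\delta')$, for either value of $\delta'$.
Applying Lemma~\ref{lem:inflate} to all of the inflations gives an ETF matrix of order $n$ and rank $d$ with the desired discriminant.
Proposition~\ref{prop:known}(a) completes the proof.
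\end{proof}

\begin{corollary}
\label{cor:sizes}
Let $C$ be as in Theorem~\ref{thm:main}, with $C\geq1$, and suppose $d\geq C$ and $2d+C\leq n\leq(\frac12-\varepsilon)d^2$.
Then a $d\times n$ ETF exists in an orthogonal geometry over some finite field of characteristic $p$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $d(n-1)(n-d)$ is a nonzero square modulo $p$,
\item[(ii)] $n\equiv1\pmod p$,
\item[(iii)] $n\equiv d\equiv0\pmod p$.
\end{itemize}
When one exists, it can be found in the real model on $\F_p^d$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:known} and Theorem~\ref{thm:main}, existence is equivalent to the solvability of \eqref{eq:trace} with $a,c\in\F_p$.
Any solution satisfies
\begin{equation}
\label{eq:asquared}
(n-d)a^2=d(n-1).
\end{equation}
Suppose (ii) fails, so that $a\neq0$.
If $d\equiv0$, then $na=0$ gives (iii), and otherwise \eqref{eq:asquared} gives (i).
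Conversely, in case (i) we solve \eqref{eq:asquared} for $a$ and put $c=na/d$.
In cases (ii) and (iii) we take $(a,c)=(0,0)$ and $(1,0)$, respectively.
\end{proof}

In the next result we insist that $a^2\neq b$, so that Gerzon's bound applies and the vectors span distinct lines.

\begin{corollary}
\label{cor:almost all}
Among all pairs $(d,n)$ with $d\leq D$ and $d<n\leq\binom{d+1}2$, consider those for which a $d\times n$ ETF with $a^2\neq b$ exists in the real model over some field of odd prime order.
Their proportion tends to $1$ as $D\to\infty$.
\end{corollary}

\begin{proof}
For $p\geq5$ there are at least $(p-3)^2$ pairs $(a,c)\in\F_p^2$ with $a\notin\{0,\pm1\}$ and $c\notin\{0,a,a-a^{-1}\}$.
Through \eqref{eq:trace}, each determines residues $n\neq0,1$ and $d\neq0$.
By \eqref{eq:asquared}, these residues determine $(a,c)$ up to sign.
So we obtain at least $\frac12(p-3)^2\geq\frac2{25}p^2$ residue classes of $(d,n)$.

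Apply Theorem~\ref{thm:main} to $t$ distinct primes $p\geq5$.
The pairs outside its range have proportion $2\varepsilon+o(1)$.
By the Chinese remainder theorem, the pairs that miss our residue classes for all $t$ primes have proportion at most $(23/25)^t+o(1)$.
Now let $t\to\infty$ and $\varepsilon\to0$.
\end{proof}

\begin{remark}
In~\cite[Section~5.2]{FFF2}, hypothetical SRGs are shown to produce ETFs over finite fields, so that the nonexistence of such an ETF would rule out the graph.
For fixed $p$ and sizes in the range of Theorem~\ref{thm:main}, this test can give no information beyond \eqref{eq:trace}, since the ETF exists whether or not the graph does.
In the other direction, by~\cite[Theorem~4.3]{FFF2}, each of our ETFs yields a $p$-modular strongly regular graph on $n-1$ vertices.
\end{remark}

\subsection{Necessary conditions}
Close to Gerzon's bound there is a third identity.
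The following may be compared with the gap theorem of Fickus, Jasper, and Mixon for complex ETFs~\cite{FJM26}.
The fourth-order tensor in the proof is a finite field version of the residual tensor used for real lines by Djaljapayan, Liao, and Yu~\cite{DLY26}.

\begin{theorem}
\label{thm:gap}
Suppose there is an $(a,1,c)$-ETF of size $d\times n$ in an orthogonal geometry over $\F_q$, where $q$ is odd, $d\geq2$, and $a^2\neq1$.
\begin{itemize}
\item[(a)] If $n>\binom d2+1$, then $2c=a(a^2-1)$.
\item[(b)] If $n=\binom{d+1}2$, then $a^2=d+2$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\{\varphi_j\}_{j\in[n]}$ be the ETF and $V$ its ambient space.
Consider the symmetric $4$-linear form
\begin{align*}
R(u,v,w,z)={}&\tfrac{a^2-1}2\bigl(\ip uv\ip wz+\ip uw\ip vz+\ip uz\ip vw\bigr)\\
&-\sum_j\ip{\varphi_j}u\ip{\varphi_j}v\ip{\varphi_j}w\ip{\varphi_j}z .
\end{align*}
Equiangularity and tightness give, for every $i$,
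\begin{equation}
\label{eq:R}
R(\varphi_i,\varphi_i,w,z)=\kappa\ip wz,\qquad\text{where }\kappa=\tfrac12a(a^2-1)-c.
\end{equation}
View $R$ as a symmetric bilinear form on the symmetric square of $V$.
By \eqref{eq:R}, its radical contains the $n-1$ differences $\varphi_i^2-\varphi_1^2$.
These are linearly independent: if $\sum_jt_j\varphi_j^2=0$ and $\sum_jt_j=0$, then $0=\sum_jt_j\ip{\varphi_j}{\varphi_i}^2=(a^2-1)t_i$ for every $i$.
Hence
\[
\rank R\leq\tbinom{d+1}2-n+1.
\]
If $\kappa\neq0$, then $R(\varphi_1w,\varphi_1z)=\kappa\ip wz$ is nondegenerate in $w,z$.
So $\rank R\geq d$, and $n\leq\binom d2+1$.
This proves (a).

Under the hypothesis of (b) we have $\rank R\leq1$.
Thus $R(u,v,w,z)$ is a constant multiple of $\lambda(u,v)\lambda(w,z)$ for a symmetric bilinear form $\lambda$.
The symmetry of $R$ allows us to take $\rank\lambda\leq1$: if $R\neq0$, it forces all $2\times2$ minors of $\lambda$ to vanish.
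For dual bases $\{e_i\}$ and $\{e_i^*\}$ of $V$, the form
\[
\sum_iR(e_i,e_i^*,w,z)=\Bigl(\tfrac12(a^2-1)(d+2)-ac\Bigr)\ip wz
\]
is a multiple of $\lambda$.
As $d\geq2$, it must vanish.
By (a), $(a^2-1)(d+2)=2ac=a^2(a^2-1)$, and (b) follows.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:known}(c) and (d), part (b) shows that $a^2=(d+2)b$ whenever $d\geq2$, $a^2\neq b$, and Gerzon's bound is attained.
This was shown in~\cite[Example~5.8]{FFF2} for $d\not\equiv0,1\pmod p$.

Part (a) shows that Theorem~\ref{thm:main} is false for $\varepsilon=0$.
Indeed, take $(a,c)=(0,1)$, let $d$ be a large multiple of $p$, and choose $n\equiv1\pmod p$ with $\binom d2+1<n\leq\frac12d^2$.
Then \eqref{eq:trace} holds, but no $(0,1,1)$-ETF of size $d\times n$ exists.
The threshold in (a) is sharp, as shown by the $(0,1,1)$-ETF of size $9\times37$ over $\F_3$ in~\cite[Table~1]{FFF2}.
\end{remark}

For fixed $p$ and large $d$, our results leave the following cases with $n\geq2d$ and $a^2\neq1$ open.

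\begin{problem}
Determine the $(a,1,c)$-ETFs that exist with $n=(\frac12-o(1))d^2$, with $c=0$ and $2d\leq n<2d+C$, and with $n=2d$ and $a\notin\F_p$.
\end{problem}

\end{document}
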